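# A short proof of choice-free de Vries duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massas proved, without the axiom of choice, that de Vries algebras are dually equivalent to $dV$-spaces. We give a short, self-contained proof by calculating with the pseudocomplement of up-sets. The representation of algebras follows from two De Morgan laws, and the passage from maps to morphisms follows from one chain of inclusions. The proof also shows that two axioms for $dV$-spaces, compactness and order-normality, are redundant.

## 1. Introduction

**Previous results.** De Vries [5] proved that compact Hausdorff spaces are dual to what are now called de Vries algebras. His theorem uses the Boolean prime ideal theorem, as do the approaches that start from Stone or Priestley duality [1, 6, 8].

N. Bezhanishvili and Holliday [4] removed choice from Stone duality by taking all proper filters as points. Massas [9] extended their method and proved, without choice, that de Vries algebras are dual to $dV$-spaces. His proof, in §§3–5 of [9], is the only one I know. There are also choice-free proofs that de Vries algebras are equivalent to compact regular frames [2, 3], but these do not treat $dV$-spaces. The duality between such frames and $dV$-spaces in [9, §6] is deduced from Massas's theorem.

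**What is new.** We prove Massas's theorem for the same categories and the same functors, with three simplifications.

1. *No separation arguments are needed to obtain an algebra from a space.* In [9], axioms (A6) and (A7) for the regular open sets are derived from order-normality. We read both off from the filter axiom. As a result, compactness and order-normality can be deleted from the definition of a $dV$-space.

2. *One identity replaces four filter arguments.* In [9], a filter is built and tested separately for the order-regularity of basic open sets, for each direction of the representation of $\prec$, and for order-normality. Here all four follow formally from identity (6) and the elementary observation (7).

3. *One chain of inclusions replaces three arguments about maps.* In [9], axiom (V3), axiom (V4) and naturality on spaces have separate proofs, the last two by chasing points. The chain in Lemma 2 gives all three. It also gives functoriality, which [9] leaves to the reader.

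The constructions are Massas's. So are the observations that compatible round filters have a common extension and that preimages under weakly dense maps commute with the downward closure of up-sets. We reprove what we need of both. The witness for weak density in Lemma 5 is a variant of his, and the use of up-set pseudocomplements in this setting goes back to [4]. The only result we quote is the textbook fact (R) below.

## 2. Definitions and statement

We work in ZF.

### Algebras

A *de Vries algebra* is a complete Boolean algebra $B$ with a relation $\prec$ such that:

- **(A1)** $1\prec1$;
- **(A2)** $a\prec b$ implies $a\le b$;
- **(A3)** $a\le b\prec c\le d$ implies $a\prec d$;
- **(A4)** $a\prec b$ and $a\prec c$ imply $a\prec b\wedge c$;
- **(A5)** $a\prec b$ implies $\neg b\prec\neg a$;
- **(A6)** $a\prec c$ implies $a\prec b\prec c$ for some $b$;
- **(A7)** $a\ne0$ implies $b\prec a$ for some $b\neq0$.

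A *de Vries morphism* $h:A\to B$ is a function such that:

- **(V1)** $h(0)=0$;
- **(V2)** $h(a\wedge b)=h(a)\wedge h(b)$;
- **(V3)** $a\prec b$ implies $\neg h(\neg a)\prec h(b)$;
- **(V4)** $h(a)=\bigvee_{b\prec a}h(b)$.

These form the category $\mathbf{deV}$, with composition $(k\star h)(a)=\bigvee_{b\prec a}k(h(b))$.

A filter is *proper* if it omits $0$. The *rounding* of a filter $F$ is
$$F^\circ=\{a\in F: b\prec a\text{ for some }b\in F\},$$
and $F$ is *round* if $F^\circ=F$. These notions make sense for any binary relation on a Boolean algebra.

Let $\Lambda B$ be the space of proper round filters of $B$, called concordant filters in [9]. Its topology has as a basis the sets
$$\widehat a=\{F\in\Lambda B:a\in F\},$$
which satisfy $\widehat a\cap\widehat b=\widehat{a\wedge b}$. For a morphism $h:A\to B$ and $F\in\Lambda B$, put $\Lambda h(F)=(h^{-1}[F])^\circ$.

### Spaces

In a space $X$, write $x\le y$ if every open set containing $x$ contains $y$. Open sets are up-sets for this preorder, and continuous maps are monotone. For $P\subseteq X$, with closure $\overline P$ and downward closure ${\downarrow}P$, put
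$$P^\perp=X\setminus\overline P,\qquad P^*=X\setminus{\downarrow}P.$$
Let $\mathrm{RO}(X)$ be the family of *regular open* sets, those with $U^{\perp\perp}=U$. We use the following standard, choice-free fact (see [7]).

> **(R)** $\mathrm{RO}(X)$ is a complete Boolean algebra with binary meet $\cap$ and complement $\perp$. For open $O$, the set $O^{\perp\perp}$ is regular open and contains $O$. The map $O\mapsto O^{\perp\perp}$ sends finite intersections of open sets to meets, and arbitrary unions to joins.

For $U,V\in\mathrm{RO}(X)$, write $U\ll V$ if $\overline U\subseteq{\downarrow}V$, that is, if $V^*\subseteq U^\perp$. Put
$$\Phi X=(\mathrm{RO}(X),\ll),\qquad \eta_X(x)=\{U\in\mathrm{RO}(X):x\in U\}.$$

A *$dV$-space* is a space $X$ such that:

- **(S1)** $X$ is $T_0$, $\mathrm{RO}(X)$ is a basis, and $U^{**}=U$ for all $U\in\mathrm{RO}(X)$.
- **(S2)** Each $\eta_X(x)$ is round, and for each proper filter $F$ of $\Phi X$ there is $x\in X$ with $F^\circ=\eta_X(x)$.
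- **(S3)** $X$ is compact and *order-normal*: if $C$ is closed, $V\in\mathrm{RO}(X)$ and $C\cap V^*=\varnothing$, then there are disjoint open sets $W_1,W_2$ with $C\subseteq{\downarrow}W_1$ and $V^*\subseteq W_2$.

This is the definition in [9, §4], where filters are understood to be proper, with its clauses regrouped. To compare the two, note that the interior of $P$ in the up-set topology is $(X\setminus P)^*$. Thus "order-regular open" means $U^{**}=U$, and the up-set interior of the regular closed set $X\setminus V$ is $V^*$.

A *$dV$-map* $f:X\to Y$ is a continuous map between $dV$-spaces that is *weakly dense*: whenever $f(x)\le y$, there is $x'\ge x$ with $y\le f(x')$. Homeomorphisms are weakly dense, and so are composites of $dV$-maps, so we obtain a category $\mathbf{dVS}$. For $V\in\mathrm{RO}(Y)$, put $\Phi f(V)=(f^{-1}[V])^{\perp\perp}$.

> **Theorem.** The assignments $\Phi$ and $\Lambda$ are contravariant functors forming a dual equivalence between $\mathbf{dVS}$ and $\mathbf{deV}$. The natural isomorphisms are $\eta_X:X\to\Lambda\Phi X$ and $\varepsilon_B:B\to\Phi\Lambda B$, $a\mapsto\widehat a$. Moreover, (S3) follows from (S1) and (S2).

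## 3. From spaces to algebras

The operation $*$ reverses inclusions and takes up-sets as values. For up-sets $P,Q$ we have
$$P\subseteq Q^*\iff P\cap Q=\varnothing\iff Q\subseteq P^*.\tag{1}$$
In particular, $P\subseteq P^{**}$ and $P^{***}=P^*$.

Suppose $X$ satisfies (S1) and $U,V\in\mathrm{RO}(X)$. Applying (1) to $P=V^*$ and $Q=(U^\perp)^*$ gives
$$U\ll V\iff (U^\perp)^*\subseteq V.\tag{2}$$
So $(U^\perp)^*$ plays the part that the closure of $U$ plays in classical de Vries duality.

**Lemma 1.** *If $X$ satisfies (S1) and (S2), then $\Phi X$ is a de Vries algebra and $\eta_X:X\to\Lambda\Phi X$ is a homeomorphism.*

*Proof.* Axioms (A1) and (A3) are clear from the definition of $\ll$. Equivalence (2) gives (A4), and it gives (A2) because $U\subseteq(U^\perp)^*$ by (1). Its right side is the definition of $V^\perp\ll U^\perp$, so (A5) holds.

For (A6), let $U\ll W$. If $U=\varnothing$, then $U\ll U\ll W$. Otherwise $\{V:U\ll V\}$ is the rounding of the proper filter generated by $U$. By (S2) it equals some $\eta_X(x)$ and is therefore round. Hence $U\ll V\ll W$ for some $V$.

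For (A7), let $x\in V$. Since $\eta_X(x)$ is round, $x\in U\ll V$ for some $U$.

Finally, $\eta_X$ is injective by (S1) and has image $\Lambda\Phi X$ by (S2). It carries the basis $\mathrm{RO}(X)$ onto the basis of sets $\widehat U$. ∎

**Lemma 2.** *Let $f:X\to Y$ and $g:Z\to X$ be $dV$-maps. Then $\Phi f$ is a de Vries morphism, $\Phi(f\circ g)=\Phi g\star\Phi f$, and*
$$f^{-1}[V]=\bigcup_{U\ll V}\Phi f(U)\qquad\text{for all }V\in\mathrm{RO}(Y).\tag{3}$$

*Proof.* Put $h=\Phi f$. It satisfies (V1) and (V2) by (R).

For an up-set $P\subseteq Y$ we have $(f^{-1}[P])^*\subseteq f^{-1}[P^*]$. Indeed, if $f(x)\in{\downarrow}P$, then weak density gives $x'\ge x$ with $f(x')\in P$.

Now let $U\ll V$. The open sets $h(U)$ and $h(U^\perp)$ are disjoint by (V1) and (V2). So (1), the inclusion just proved, and (2) give
$$h(U)\subseteq h(U^\perp)^*\subseteq (f^{-1}[U^\perp])^*\subseteq f^{-1}[(U^\perp)^*]\subseteq f^{-1}[V]\subseteq h(V).$$

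By (2), the inclusion $h(U^\perp)^*\subseteq h(V)$ says that $h(U^\perp)^\perp\ll h(V)$. This is (V3).

The inclusion $h(U)\subseteq f^{-1}[V]$ is one half of (3). For the other half, if $f(x)\in V$, then (S2) gives $U\ll V$ with $x\in f^{-1}[U]\subseteq h(U)$.

Finally, (3) and (R) give
$$\Phi(f\circ g)(V)=\Big(\bigcup_{U\ll V}g^{-1}[h(U)]\Big)^{\perp\perp}=\bigvee_{U\ll V}\Phi g(h(U)).$$
This is the composition law, and the case $g=\mathrm{id}_X$ is (V4). ∎

## 4. From algebras to spaces

Let $B$ be a de Vries algebra. The preorder $\le$ on $\Lambda B$ is inclusion, so $\Lambda B$ is $T_0$.

For any filter $F$, the set $F^\circ\subseteq F$ is a filter by (A1), (A3) and (A4), and it is round by (A6) and (A2). Rounding preserves inclusions. Rounding the filter generated by $a$ gives the round filter
$$N_a=\{b:a\prec b\},$$
which is proper if $a\ne0$.

**Lemma 3 (De Morgan laws).** *For every subset $D\subseteq B$ and every round filter $G$, proper or not,*
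$$\Big(\bigcup_{a\in D}\widehat a\Big)^{\perp}=\widehat{\neg\textstyle\bigvee D},\tag{4}$$
$$\Big(\bigcap_{a\in G}\widehat a\Big)^{*}=\bigcup_{a\in G}\widehat{\neg a}.\tag{5}$$

*Proof.* If $a\neq0$, then (A7) gives $0\ne b\prec a$, and $N_b\in\widehat a$. So $\widehat a=\varnothing$ exactly when $a=0$. Hence a basic open set $\widehat c$ misses $\bigcup_{a\in D}\widehat a$ exactly when $c\wedge a=0$ for all $a\in D$, that is, when $c\le\neg\bigvee D$. This proves (4).

In (5), the inclusion $\supseteq$ follows from (1). Conversely, suppose that $F\in\Lambda B$ contains no $\neg a$ with $a\in G$. Then $F\cup G$ generates a proper filter $H$, and the point $H^\circ$ contains $F^\circ\cup G^\circ=F\cup G$. So $F$ lies below a point of $\bigcap_{a\in G}\widehat a$. ∎

For $a\in B$, consider the up-set $K_a=\bigcap_{b\in N_a}\widehat b$. By (5), (A5) and the roundness of points,
$$K_a^*=\bigcup_{a\prec b}\widehat{\neg b}=\bigcup_{c\prec\neg a}\widehat c=\widehat{\neg a}.\tag{6}$$
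Also, for every open set $O$,
$$K_a\subseteq O\iff \widehat c\subseteq O\text{ for some }c\text{ with }a\prec c.\tag{7}$$
Here $\Leftarrow$ is trivial. For $\Rightarrow$, if $a\ne0$, take a basic neighbourhood $\widehat c\subseteq O$ of the point $N_a\in K_a$. If $a=0$, take $c=0$, since $0\prec0$ by (A1) and (A5).

**Lemma 4.** *The map $a\mapsto\widehat a$ is a Boolean isomorphism $B\to\mathrm{RO}(\Lambda B)$ with $a\prec b\iff\widehat a\ll\widehat b$, and $\Lambda B$ is a $dV$-space.*

*Proof.* By (4), $\widehat a^{\,\perp}=\widehat{\neg a}$. So $a\mapsto\widehat a$ is a Boolean homomorphism into $\mathrm{RO}(\Lambda B)$, and we saw that its kernel is trivial. It is onto by (4), because each regular open set is $O^\perp$ for some open $O$.

By (6), each regular open set is now of the form $P^*$ for an up-set $P$, so it is fixed by $**$. Thus (S1) holds. By (6), (1) and (7) in turn,
$$\widehat a\ll\widehat b\iff\widehat b^{\,*}\subseteq K_a^*\iff K_a\subseteq\widehat b^{\,**}=\widehat b\iff a\prec b.$$
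Under this isomorphism, $\eta_{\Lambda B}(F)$ corresponds to $F$ itself. The rounding of any proper filter is a point of $\Lambda B$, so (S2) holds.

It remains to check (S3). If $\Lambda B$ is nonempty, it has the least point $\{1\}$, whose only neighbourhood is $\Lambda B$. So $\Lambda B$ is compact.

Let $C$ be closed and disjoint from $V^*$, where $V=\widehat{\neg a}$. By (6), $K_a\subseteq K_a^{**}=V^*$, so $K_a$ misses $C$. Then (7) and (A6) give $a\prec b\prec c$ with $\widehat c\cap C=\varnothing$. By (2),
$$V^*\subseteq\widehat b\qquad\text{and}\qquad(\widehat{\neg b})^*\subseteq\widehat c.$$
The second inclusion implies $C\subseteq{\downarrow}\widehat{\neg b}$. So $W_1=\widehat{\neg b}$ and $W_2=\widehat b$ witness order-normality. ∎

**Lemma 5.** *If $h:A\to B$ is a de Vries morphism, then $f=\Lambda h:\Lambda B\to\Lambda A$ is a $dV$-map, and $\Phi f(\widehat a)=\widehat{h(a)}$ for all $a\in A$.*

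*Proof.* By (V1) and (V2), $h$ is monotone and $h(a)\le\neg h(\neg a)$. So $h$ preserves $\prec$ by (V3). Applying (V3) to $1\prec1$ gives $h(1)=1$. Hence $h^{-1}$ sends proper filters to proper filters, and $f$ is well defined. By the definition of rounding,
$$f^{-1}[\widehat a]=\bigcup_{b\prec a}\widehat{h(b)}.\tag{8}$$
So $f$ is continuous, and (4) and (V4) give $\Phi f(\widehat a)=\widehat{h(a)}$.

For weak density, let $f(F)\subseteq G\in\Lambda A$. Given $a\in G$, take $c\prec b\prec a$ in $G$. Then $\neg b\prec\neg c$ and $\neg c\notin f(F)$, so $h(\neg b)\notin F$. Since $\neg h(a)\prec h(\neg b)$ by (A5) and (V3), it follows that $\neg h(a)\notin F$.

The upward closure $E$ of $h[G]$ is a round filter, because $h$ preserves $\wedge$ and $\prec$. By the previous paragraph, $F$ contains no $\neg e$ with $e\in E$. So (5) gives a point $H\supseteq F\cup E$. Then $G\subseteq h^{-1}[H]$, and hence $G=G^\circ\subseteq f(H)$. ∎

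## 5. Proof of the theorem

By Lemmas 1, 2, 4 and 5, both $\Phi$ and $\Lambda$ are well defined on objects and arrows. Both clearly preserve identities. By Lemma 2, $\Phi$ is a contravariant functor, and it is faithful by (3) and (S1).

By Lemma 4, $\varepsilon_B$ is an isomorphism of Boolean algebras that preserves and reflects $\prec$. By (V4), $\star$-composition with such a map, on either side, is ordinary composition. So $\varepsilon_B$ is an isomorphism in $\mathbf{deV}$, and we identify $B$ with $\Phi\Lambda B$ along it. Lemma 5 then says that $\Phi\Lambda h=h$, which is the naturality of $\varepsilon$.

For composable de Vries morphisms $h$ and $k$,
$$\Phi(\Lambda h\circ\Lambda k)=k\star h=\Phi\Lambda(k\star h).$$
Since $\Phi$ is faithful, $\Lambda(k\star h)=\Lambda h\circ\Lambda k$. So $\Lambda$ is a contravariant functor. (The first equality, together with $\mathrm{id}_B=\Phi(\mathrm{id}_{\Lambda B})$, also shows that $k\star h$ and $\mathrm{id}_B$ are de Vries morphisms and that $\mathbf{deV}$ inherits the category laws from $\mathbf{dVS}$. So these facts need not be assumed.)

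Each $\eta_X$ is a homeomorphism by Lemma 1, and hence an isomorphism in $\mathbf{dVS}$. For a $dV$-map $f:X\to Y$, formulas (3) and (8) give
$$V\in\eta_Y(f(x))\iff x\in\Phi f(U)\text{ for some }U\ll V\iff V\in\Lambda\Phi f(\eta_X(x)).$$
So $\eta$ is natural, and the dual equivalence is proved.

Finally, a space $X$ satisfying (S1) and (S2) is homeomorphic to $\Lambda\Phi X$ by Lemma 1. It therefore satisfies (S3) by Lemma 4. ∎

Every filter above is defined explicitly, and each argument selects only finitely many witnesses, so no choice principle is used. The one-element algebra and the empty space are covered, and they correspond to each other.
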